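\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\muD}{\mu^{\mathrm D}}
\newcommand{\muA}{\mu_A^{\mathrm N}}
\newcommand{\muB}{\mu_B^{\mathrm N}}

\title{Threefold Dirac Points in Square Arrays of Dielectric Rods at Arbitrary Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct accidental threefold Dirac points at zero quasimomentum without using a small parameter. For every convex square-symmetric inclusion and every contrast greater than one, some dilate of the inclusion makes the second, third and fourth Bloch bands meet in a nondegenerate cone. For a disk, the lowest monopole and dipole eigenvalues can be tuned to coincide if and only if the radius is less than $R_c\approx0.3765$, the first positive zero of $J_1(4\pi R)+\sqrt2J_1(2\sqrt2\pi R)$. The contrast is then unique and the crossing is transverse. For dilute inclusions of arbitrary square-symmetric shape, we replace the gap hypothesis of Ammari, Fu and Li by a necessary and sufficient nonresonance condition. Every convex shape satisfies this condition, and some connected Lipschitz shapes violate it.
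\end{abstract}

\noindent\textbf{Keywords.} Dirac-like cone, accidental degeneracy, photonic crystal, eigenvalue inequalities, nodal domains.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35P15. Secondary 35B05, 35Q60, 47A75.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a square array of dielectric rods, a monopole mode can be tuned to the frequency of a pair of dipole modes. The three Bloch bands may then form a cone crossed by a band of zero slope. The rods used in practice are neither thin nor weak. Does such a point exist for every dielectric material? For which radii does it exist, and is the tuning unique? Can the shape of the rod prevent it?

We identify the cell $Y=(-1/2,1/2)^2$ with the unit torus and consider
\[
 b\,\partial_t^2u-\Delta u=0,\qquad b=1+(\tau-1)\one_D,\qquad D=\eta B\subset Y,\qquad \tau>1,
\]
with $b$ extended periodically. The reference shape $B$ is invariant under the symmetry group $D_4$ of the square. The word \emph{invariant} always refers to this group. We call $\eta$ the size and $\tau$ the contrast. The quasimomentum is $\alpha$, and $\Gamma$ is the point $\alpha=0$.

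Huang et al.\ found the threefold crossing numerically and experimentally for circular rods and connected it with a vanishing refractive index \cite{HLHZC}. Sakoda identified the symmetry types that allow a cone \cite{Sakoda}. Ammari, Fu and Li proved existence in two perturbative regimes \cite{AFL}. Their Theorem~5.2 treats nearly constant media. Their Theorem~6.6 treats sufficiently small $\eta$, with $\tau$ of order $\eta^{-2}\log(1/\eta)$, for Lipschitz domains satisfying
\begin{equation}\label{eq:gap}
 \muA(B)>\Lambda_E(B).
\end{equation}
Here $\muA(B)$ is the first positive Neumann eigenvalue of $B$ among invariant functions. The number $\Lambda_E(B)$ is the infimum of $\int_{\R^2}|\nabla U|^2/\int_BU^2$ over functions odd in $x_1$ and even in $x_2$. They verified \eqref{eq:gap} for disks, squares and small deformations of squares.

More is known about degeneracies forced by symmetry. Fefferman and Weinstein treated honeycomb potentials of generic strength \cite{FW}. At high contrast, Huang, Li and Liu continued a dielectric honeycomb cone to all sizes outside a discrete set \cite{HLL}. For the corner of the square Brillouin zone, see \cite{GLNS}. An accidental crossing has to be found before its cone can be studied, and it may disappear as the parameters vary.

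Our first result holds for every convex $B$ and every $\tau>1$. There is a size at which bands two, three and four form a threefold Dirac point at $\Gamma$, and the monopole has nonzero cell mean. One may instead prescribe the size and tune the contrast. This is possible for all $\eta$ below the first positive zero of $\m(\eta B)$, where
\begin{equation}\label{eq:moment}
 \m(D)=\int_D\bigl(\cos4\pi x_1+\cos4\pi x_2+2\cos2\pi x_1\cos2\pi x_2\bigr)\,dx.
\end{equation}

Our second result shows that this range is sharp for disks. Below the critical radius $R_c\approx0.3765$, the lowest monopole and dipole eigenvalues cross exactly once on the whole half-line $\tau>1$, and they do so transversely. For $R_c\le R<1/2$ they never meet. The existence range contains the radius $0.2$ used in \cite{HLHZC}.

Our third result concerns dilute inclusions of arbitrary measurable shape. The crossing of \cite[Theorem~6.6]{AFL} occurs, possibly in higher bands, exactly when $-\Delta U=\Lambda_E(B)\one_BU$ has no nonzero bounded invariant solution in the plane. We construct connected Lipschitz domains for which such a solution exists. Hence \eqref{eq:gap} cannot simply be deleted, although we prove that it holds for every convex shape.

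The proofs use several classical ideas. Derivatives of eigenfunctions serve as trial functions, as in Payne's work \cite{Payne}; the resulting comparison is related to the level ordering of Baumgartner, Grosse and Martin \cite{BGM}. The orthogonality between Helmholtz solutions and Dirichlet eigenfunctions comes from Friedlander and Filonov \cite{Friedlander,Filonov}. The nodal argument on a three-sided region was used for triangles by Siudeja \cite{Siudeja}. Related comparisons of symmetry sectors and mixed boundary conditions appear in \cite{HHHN,AR}.

Section~\ref{sec:sectors} compares the symmetry sectors, and Section~\ref{sec:convex} proves eigenvalue inequalities for convex shapes. The three results are Theorems~\ref{thm:convex}, \ref{thm:disk} and \ref{thm:dilute}, in Sections~\ref{sec:all}, \ref{sec:disk} and \ref{sec:dilute}. Section~\ref{sec:end} records what remains open.

\section{Symmetry sectors at the center of the Brillouin zone}\label{sec:sectors}

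We first identify the eigenvalues that compete for the second band. We then compare them through a quadratic form on the inclusion.

\subsection{The singlet, the doublet and their coupling}

At $\Gamma$ the eigenvalue problem is
\begin{equation}\label{eq:ev}
 -\Delta u=\lambda bu,\qquad u\in H^1_\#(Y;\R),
\end{equation}
where $\#$ denotes periodicity. Eigenfunctions belong to $W^{2,p}$ for all $p<\infty$, hence to $C^1$. By unique continuation they vanish on no open set. By min--max and the embedding $H^1\subset L^4$, the ordered eigenvalues in each symmetry sector depend continuously on $b\in L^2(Y)$.

Let $\V_A$ be the space of invariant functions in $H^1_\#(Y;\R)$. Let $\V_B$ consist of the functions even in each coordinate and odd under $x_1\leftrightarrow x_2$, and let $\V_i$ consist of those odd in $x_i$. Problem \eqref{eq:ev} splits along $\V_A\oplus\V_B\oplus(\V_1+\V_2)$. We write $\lambda_A,\lambda_B,\lambda_E$ for the first positive eigenvalues in $\V_A,\V_B,\V_1$.

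On $\V_1$, \eqref{eq:ev} is the Dirichlet problem on the cylinder $0<x_1<1/2$. Its ground state $u_E$ is simple, positive there, and even in $x_2$. Thus $\lambda_E$ is the lowest eigenvalue in $\V_1+\V_2$, and its eigenspace there is the doublet spanned by $u_E(x_1,x_2)$ and $u_E(x_2,x_1)$.

Suppose that an invariant eigenfunction $u_A$, the singlet, also has eigenvalue $\lambda_*=\lambda_E$. Normalize both modes in $L^2(Y,b\,dx)$ and put
\[
 \gamma=\int_Y(u_A\partial_1u_E-u_E\partial_1u_A)\,dx.
\]
We use the following case of \cite[Proposition~3.3]{AFL}, in which parity reduces the Gram matrix to $\gamma^2I_2$. If $\lambda_*$ has multiplicity exactly three and $\gamma\ne0$, then the three bands satisfy
\begin{equation}\label{eq:cone}
 \lambda_\pm(\alpha)=\lambda_*\pm|\gamma||\alpha|+O(|\alpha|^2),\qquad
 \lambda_c(\alpha)=\lambda_*+O(|\alpha|^2).
\end{equation}
This is a \emph{threefold Dirac point}, with cone speed $v_D=|\gamma|/(2\sqrt{\lambda_*})$. We call it \emph{principal} if it occupies bands two, three and four and $\int_Yu_A\ne0$.

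The field $u_A\nabla u_E-u_E\nabla u_A$ is divergence free, so its flux through the circle $\{x_1=c\}$ does not depend on $c$. Consequently,
\begin{equation}\label{eq:flux}
 \gamma=\int_{\{x_1=c\}}u_A\,\partial_1u_E\,dx_2,\qquad c\in\{0,\tfrac12\}.
\end{equation}
By Hopf's lemma, $\partial_1u_E>0$ on the first circle and $\partial_1u_E<0$ on the second. We also recall that an eigenvalue which is simple in its sector is analytic in $\tau$, with
\begin{equation}\label{eq:HF}
 \partial_\tau\log\lambda=-\int_Du^2\Big/\int_Ybu^2.
\end{equation}

\subsection{Comparison of the sectors}

For $b=1$, both $\lambda_A$ and $\lambda_E$ equal $\lambda_0=4\pi^2$. They are simple in $\V_A$ and $\V_1$, with normalized eigenfunctions
\[
 \phi_A=\cos2\pi x_1+\cos2\pi x_2,\qquad \phi_E=\sqrt2\sin2\pi x_1.
\]
In general $\lambda_A,\lambda_E\le\lambda_0$ by min--max. Moreover,
\begin{equation}\label{eq:lower}
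 \tau\lambda_A>\lambda_0\qquad\text{if }|D|<1.
\end{equation}
Indeed, let $u\in\V_A$ be an eigenfunction for $\lambda_A$, with cell mean $m$. Since $\int bu=0$,
\[
 \frac1{\lambda_A}\int_Y|\nabla u|^2\le\int_Yb(u-m)^2\le\tau\int_Y(u-m)^2\le\frac\tau{\lambda_0}\int_Y|\nabla u|^2.
\]
Equality throughout would make $u-m$ a nonzero multiple of $\phi_A$ vanishing outside $D$.

Introduce the interior form
\[
 q_\mu(w)=\int_D\bigl(|\nabla w|^2-\mu w^2\bigr)\,dx.
\]
The moment \eqref{eq:moment}, which is $2U_D+Z_D$ in the notation of \cite{AFL}, satisfies
\begin{equation}\label{eq:moment2}
 \m(D)=\int_D(\phi_A^2-\phi_E^2)=-\lambda_0^{-1}q_{\lambda_0}(\phi_A).
\end{equation}

\begin{lemma}\label{lem:weak}
If $\tau$ stays bounded and $\|b-1\|_{L^2(Y)}\to0$, then
\[
 \frac{\lambda_0}{\lambda_A}-\frac{\lambda_0}{\lambda_E}=(\tau-1)\bigl[\m(D)+o(|D|)\bigr].
\]
\end{lemma}

\begin{proof}
For $X=A,E$, we have $\lambda_X\to\lambda_0$, and the normalized eigenfunctions $u_X$ are bounded in $H^2$. By compactness and simplicity of the limit, $u_X\to\phi_X$ uniformly for a suitable choice of sign. Testing \eqref{eq:ev} with $\phi_X$ gives $(\lambda_0/\lambda_X-1)\int_Yu_X\phi_X=(\tau-1)\int_Du_X\phi_X$. Divide by $\int_Yu_X\phi_X\to1$, subtract the two identities and use \eqref{eq:moment2}.
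\end{proof}

The next lemma holds at every size and contrast.

\begin{lemma}\label{lem:derivative}
Let $D\Subset Y$ be an invariant Lipschitz domain. Let $u\in\V_A\cup\V_B$ be an eigenfunction with eigenvalue $0<\lambda\le\lambda_E$. Then $q_{\tau\lambda}(u)\le0$. If $q_{\tau\lambda}(u)=0$, then $\lambda=\lambda_E$ and $u|_D\in H^1_0(D)$.
\end{lemma}

\begin{proof}
On the torus, $\int|\nabla^2u|^2=\int(\Delta u)^2=\lambda^2\int b^2u^2$. Also
\[
 \lambda\int_Yb|\nabla u|^2=\lambda^2\int_Ybu^2+\lambda(\tau-1)\int_D|\nabla u|^2.
\]
Since $\partial_iu\in\V_i$ and $b^2-b=\tau(\tau-1)\one_D$, the Rayleigh principle gives
\[
 0\le(\lambda_E-\lambda)\int_Yb|\nabla u|^2\le\int_Y|\nabla^2u|^2-\lambda\int_Yb|\nabla u|^2=-\lambda(\tau-1)\,q_{\tau\lambda}(u).
\]
If the right side vanishes, then $\lambda=\lambda_E$ and each $\partial_iu$ minimizes the Rayleigh quotient in $\V_i$. It is therefore an eigenfunction, and $u\in H^3$. Now \eqref{eq:ev} gives $\one_Du\in H^1(Y)$, so $u$ has zero trace on $\partial D$.
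\end{proof}

\section{Neumann and Dirichlet eigenvalues of a convex inclusion}\label{sec:convex}

In this section we show that the first Dirichlet eigenvalue $\muD(B)$ separates the two sides of \eqref{eq:gap}. We write $\varphi$ for the positive Dirichlet ground state, normalized in $L^2$ and extended by zero. We write $\muB(B)$ for the lowest Neumann eigenvalue among functions odd across both diagonals.

\begin{lemma}\label{lem:arcs}
Let $S$ be a bounded convex planar domain whose boundary is divided into three arcs. Let $w$ belong to the first positive Neumann eigenvalue of $-\Delta w=\mu\rho w$ on $S$, where $\rho>0$ and $\rho,1/\rho\in L^\infty$. Then $w\ge0$ or $w\le0$ along at least one of the arcs.
\end{lemma}

\begin{proof}
The function $w$ is continuous on $\overline S$. By Courant's theorem, $\{w>0\}$ and $\{w<0\}$ are connected. If $w$ took both signs on each arc, it would change sign at least three times around $\partial S$, hence at least four times. Choose four boundary points with alternating signs. A path in $\{w>0\}$ joining two of them would have to meet a path in $\{w<0\}$ joining the other two.
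\end{proof}

\begin{proposition}\label{prop:shape}
Every bounded convex invariant domain $B$ satisfies
\[
 \muD(B)\le\muB(B),\qquad \Lambda_E(B)\le\muD(B)<\muA(B).
\]
In particular, \eqref{eq:gap} holds.
\end{proposition}

\begin{proof}
\textit{Step 1: a mixed problem on a quadrant.}
Let $\Omega=B\cap(0,\infty)^2$. Let $\nu$ be the first eigenvalue on $\Omega$ with Dirichlet conditions on the axes and Neumann conditions on $\partial B$. We claim that $\nu\ge\muD(B)$. Extend the ground state $w\ge0$ by zero to the quadrant, and set
\[
 g(x)=\int_{x_1}^\infty\!\!\int_{x_2}^\infty w,\qquad h(x)=\int_0^{x_1}\!\!\int_0^{x_2}g.
\]
If $x\in\Omega$, convexity and symmetry give $[0,x_1]\times[0,x_2]\subset B$. Hence $g$ vanishes outside $B$, and its even extension belongs to $H^1_0(B)$. The function $h$ vanishes on the axes. Fubini's theorem and the equation for $w$ give
\[
 \nu\int_\Omega g^2=\nu\int_\Omega wh=\int_\Omega\nabla w\cdot\nabla h.
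\]
Integrate by parts on each horizontal slice of $\Omega$. The boundary term vanishes at the left end, where $w=0$. It is nonnegative at the right end, since $w\ge0$ and $\partial_1h\ge0$. Thus
\[
 \int_\Omega\partial_1w\,\partial_1h\ge-\int_\Omega w(x)\int_0^{x_2}\partial_1g(x_1,s)\,ds\,dx=\int_\Omega(\partial_1g)^2,
\]
where we used $\partial_1g(x_1,s)=-\int_s^\infty w(x_1,x_2)\,dx_2$. Vertical slices give the same bound for $\partial_2$. Hence $\int|\nabla g|^2\le\nu\int g^2$, which proves the claim. Applying it to $B$ rotated by $\pi/4$ gives $\muB(B)\ge\muD(B)$.

\textit{Step 2: the invariant sector.}
The number $\muA(B)$ is the first positive Neumann eigenvalue of $S=B\cap\{0<x_2<x_1\}$. The boundary of $S$ consists of a segment of the axis, a segment of the diagonal and an arc of $\partial B$. By Lemma~\ref{lem:arcs}, we may assume that the eigenfunction $w$ is nonpositive on one of them. Then $w^+$ vanishes on that side and has Rayleigh quotient $\muA(B)$.

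Reflect $w^+$ evenly across the remaining straight sides. We obtain a trial function for the Dirichlet problem on $B$ or for one of the two mixed problems of Step~1. It vanishes on an open set, so it is not a ground state. Therefore $\muA(B)>\muD(B)$.

\textit{Step 3: the dipole constant.}
Let $\psi$ be the logarithmic potential of $\varphi$, so that $-\Delta\psi=\varphi$. Then $\int_{\R^2}|\nabla^2\psi|^2=1$ and
$1=\int_B\nabla\psi\cdot\nabla\varphi\le\muD(B)^{1/2}\|\nabla\psi\|_{L^2(B)}$.
By symmetry, the trial function $\partial_1\psi$ has quotient at most $\muD(B)$.
\end{proof}

\begin{lemma}\label{lem:index}
Let $D$ be a bounded convex invariant domain and let $\mu<\muA(D)$. Suppose that $w\in H^1(D)$ is nonzero and invariant, $-\Delta w=\mu w$ in $D$, and $q_\mu(w)\le0$. Then $\int_Dw\ne0$ and $\mu\le\muD(D)$. The last inequality is strict if $q_\mu(w)<0$.
\end{lemma}

\begin{proof}
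The form $q_\mu$ is positive definite on invariant functions of mean zero, so $\int_Dw\ne0$. Choose $c\ne0$ with $\int_D(w-c\varphi)=0$. The equation makes $w$ orthogonal to $\varphi\in H^1_0(D)$ with respect to $q_\mu$. Hence
$0\le q_\mu(w-c\varphi)=q_\mu(w)+c^2(\muD(D)-\mu)$.
\end{proof}

\section{Convex inclusions at arbitrary contrast}\label{sec:all}

We first show that a coincidence of $\lambda_A$ and $\lambda_E$ at or below the Dirichlet threshold is automatically a Dirac point. We then produce such a coincidence by continuity.

\begin{proposition}\label{prop:criterion}
Let $D\Subset Y$ be a convex invariant domain. If $\lambda_A=\lambda_E=\lambda_*$ and $\tau\lambda_*\le\muD(D)$, then $\lambda_*$ is a principal threefold Dirac point.
\end{proposition}

\begin{proof}
\textit{Step 1: exact multiplicity.}
Suppose that $\lambda_B\le\lambda_*$, with eigenfunction $u\in\V_B$. Since $\tau\lambda_B\le\muD(D)\le\muB(D)$, we have $q_{\tau\lambda_B}(u)\ge0$. By Lemma~\ref{lem:derivative}, equality holds and $u|_D\in H^1_0(D)$. The Rayleigh quotient of $u|_D$ is then at most $\muD(D)$, so $u|_D$ is a nonzero multiple of $\varphi$. This contradicts its oddness. Thus $\lambda_B>\lambda_*$.

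By Lemmas~\ref{lem:derivative} and \ref{lem:index}, every nonzero invariant eigenfunction for $\lambda_*$ has nonzero integral over $D$. Hence $\lambda_A$ is simple in $\V_A$. It follows that $\lambda_*$ is the first positive eigenvalue of \eqref{eq:ev} and has multiplicity three. From $\int bu_A=0$ we get $\int_Yu_A=-(\tau-1)\int_Du_A\ne0$.

\textit{Step 2: nonzero coupling.}
Apply Lemma~\ref{lem:arcs} to $u_A$ on the triangle $\{0<x_2<x_1<1/2\}$, with $\rho=b$. After a change of sign, $u_A\le0$ on one side. If this side were the diagonal, the reflections of $u_A^+$ would give a function in $\V_B$ with Rayleigh quotient $\lambda_*$, contrary to Step~1.

The side is therefore a leg. By symmetry, $u_A\le0$ on the whole circle $\{x_1=0\}$ or $\{x_1=1/2\}$. On that circle $\partial_1u_A=0$ by evenness. If $u_A$ vanished identically there, its extension by zero to one side would violate unique continuation. Hence the integrand in \eqref{eq:flux} has one sign and is not identically zero, and $\gamma\ne0$.
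\end{proof}

For a convex shape $B$, put $\eta_0=\muD(B)^{1/2}/(2\pi)$, so that $\muD(\eta_0B)=\lambda_0$. An invariant convex set whose closure meets $\partial Y$ contains the diamond $\{|x_1|+|x_2|<1/2\}$, whose first Dirichlet eigenvalue is $\lambda_0$. Therefore $\eta B\Subset Y$ for $\eta<\eta_0$. Also $|\eta_0B|<1$, because $\muD(Y)=2\pi^2$.

We have $\m(\eta B)\sim4|\eta B|$ as $\eta\to0$. On the other hand, \eqref{eq:moment2} and Lemma~\ref{lem:index} with $w=\phi_A$ give $\m(\eta_0B)\le0$. Thus $\m(\eta B)$ has a first positive zero $\eta_c\le\eta_0$.

\begin{theorem}\label{thm:convex}
Let $B$ be any bounded convex invariant domain.
\begin{itemize}
\item[(a)] For every $\tau>1$, there is a size $\eta\in(0,\eta_0)$ for which the crystal has a principal threefold Dirac point at $\Gamma$.
\item[(b)] For every $\eta\in(0,\eta_c)$, there is a contrast $\tau>1$ with the same property.
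\end{itemize}
In both cases the Dirac eigenvalue satisfies $4\pi^2<\tau\lambda_*\le\muD(B)/\eta^2$.
\end{theorem}

\begin{proof}
Put $\Theta=\tau\lambda_A/\muD(D)$. If $D\Subset Y$ and $\Theta=1$, then $\lambda_A\ge\lambda_E$. Otherwise Lemma~\ref{lem:derivative} would give $q_{\tau\lambda_A}(u_A)<0$, and Lemma~\ref{lem:index} would give $\Theta<1$.

Consider a path of parameters that starts with $\Theta<1$ and $\lambda_A<\lambda_E$, and ends with $\Theta>1$. The two eigenvalues must coincide no later than the first time that $\Theta=1$. Proposition~\ref{prop:criterion} applies at that coincidence, and \eqref{eq:lower} gives the lower bound. It remains to exhibit the paths.

For (a), fix $\tau$ and increase $\eta$ to $\eta_0$. For small $\eta$ we have $\Theta<1$, and $\lambda_A<\lambda_E$ by Lemma~\ref{lem:weak}. At $\eta_0$ we have $\Theta>1$ by \eqref{eq:lower}.

For (b), fix $\eta$ and increase $\tau$. As $\tau\downarrow1$, $\Theta$ tends to $(\eta/\eta_0)^2<1$, and $\lambda_A<\lambda_E$ because $\m(D)>0$. For $u\in\V_A$ with $\int_Du=0$, the Poincar\'e inequalities on $D$ and on $Y$ give
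\[
 \int_Ybu^2\le\Bigl(\frac{\tau}{\muA(D)}+C_D\Bigr)\int_Y|\nabla u|^2.
\]
By the max--min principle, $\liminf_{\tau\to\infty}\tau\lambda_A\ge\muA(D)>\muD(D)$. So $\Theta>1$ for large $\tau$.
\end{proof}

\begin{remark}
If $\overline D$ lies in the open diamond, then $\phi_A>0$ and $\partial_n\phi_A<0$ almost everywhere on $\partial D$. Hence $\m(D)=-\lambda_0^{-1}\int_{\partial D}\phi_A\partial_n\phi_A>0$, and part (b) covers every convex inclusion of this kind. For $B=(-1,1)^2$ and $t=2\pi\eta$, one has $\m(\eta B)=2\pi^{-2}\sin t\,(t\cos t+\sin t)$, so that $\eta_c\approx0.3229$.
\end{remark}

\section{The sharp range of radii for circular rods}\label{sec:disk}

Let $D$ be the disk of radius $R<1/2$, with area $v=\pi R^2$. We use standard facts and tabulated values of Bessel functions \cite{DLMF,Watson}. Write $j=j_{0,1}\approx2.4048$. Separation of variables gives $\muD(D)=j^2/R^2$ and $\muA(D)=j_{1,1}^2/R^2$, where $14.6<j_{1,1}^2<16$. Put $\beta=\int_D\phi_E^2$. Integration in polar coordinates gives
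\begin{equation}\label{eq:disk-moments}
 \m=R\bigl[J_1(4\pi R)+\sqrt2J_1(2\sqrt2\pi R)\bigr],\qquad \beta=v-\tfrac R2J_1(4\pi R).
\end{equation}
The bracket is positive for $0<4\pi R\le j_{1,1}$. From there up to $R=j/(2\pi)$ it decreases strictly, because both arguments lie in $[2.7,4.9]$, where $J_1'<0$. At $R=j/(2\pi)$ it is less than $-0.04$. It therefore has exactly one zero $R_c$ in $(0,j/(2\pi)]$. Numerically, $R_c\approx0.3765$.

\subsection{The singlet at a crossing}

\begin{lemma}\label{lem:disk-mode}
If $\lambda_A=\lambda_E=\lambda$, then $\tau\lambda\le j^2/R^2$ and $R<j/(2\pi)$. The crossing is a principal threefold Dirac point, and
\begin{equation}\label{eq:mean}
 \Bigl(\int_Du_A\Bigr)^2\ge\frac{4v}{j^2}\int_Du_A^2\ge0.69\,v\int_Du_A^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a periodic solution of $-\Delta\psi=\varphi-\int\varphi$, and put $c=1-(\int\varphi)^2=1-4v/j^2\ge1-\pi/j^2$. Then $\int_Y|\nabla^2\psi|^2=c=\int_D\nabla\psi\cdot\nabla\varphi$, so that $\int_D|\nabla\psi|^2\ge c^2/\muD(D)$. The trial functions $\partial_i\psi\in\V_i$ give
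\[
 \tau\lambda_E\le\muD(D)/c<12.7/R^2<\muA(D).
\]
Lemmas~\ref{lem:derivative} and \ref{lem:index} now show that $z:=R\sqrt{\tau\lambda}\le j$. The bound on $R$ follows from \eqref{eq:lower}, and Proposition~\ref{prop:criterion} applies.

Since $\int_Du_A\ne0$, we can normalize so that $u_A=J_0(z|x|/R)+h$ in $D$, where $h$ contains only angular frequencies at least four. Abbreviate $J_i=J_i(z)$. Then
\[
 0\ge q_{\tau\lambda}(u_A)\ge-2\pi zJ_0J_1+\frac{16-z^2}{R^2}\int_Dh^2.
\]
The radial part has integral $2vJ_1/z$ and squared norm $v(J_0^2+J_1^2)$. With $\zeta=zJ_0/J_1\ge0$, we obtain
\begin{equation}\label{eq:ratio}
 \frac{4v\int_Du_A^2}{(\int_Du_A)^2}\le z^2+\zeta\Bigl(\zeta+\frac{2z^2}{16-z^2}\Bigr).
\end{equation}
The expansion $\zeta=2-\sum_{n\ge1}2z^2/(j_{1,n}^2-z^2)$ and the bound $j_{1,1}^2<16$ show that the last parenthesis is at most $2$. The expansion also shows that $\zeta$ is concave in $z^2$. At $z^2=j^2$ it has value $0$ and slope $-1/2$, so $2\zeta\le j^2-z^2$. The right side of \eqref{eq:ratio} is therefore at most $j^2$.
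\end{proof}

\subsection{Transversality and uniqueness}

\begin{lemma}\label{lem:transverse}
Whenever $\lambda_A=\lambda_E$, we have $\partial_\tau(\lambda_A-\lambda_E)>0$.
\end{lemma}

\begin{proof}
\textit{Step 1: Fourier reduction.}
Normalize by $\int_Du_A^2=\int_Du_E^2=1$. By \eqref{eq:HF}, we must prove that $\int_Yu_A^2>\int_Yu_E^2$. Let $\lambda$ be the common eigenvalue. The trial function $\phi_E$ shows that $\lambda<\lambda_0$. Put
\[
 y=\frac{\lambda_0}{\lambda}-1>0,\qquad F=\frac y{\tau-1},\qquad
 K_n=\frac y{n(1+y)-1},\qquad K=K_2=\frac y{1+2y}.
\]
Thus $K_0=-y$ and $K_1=1$, while $0<K_n\le2K/n\le K<1/2$ for $n\ge2$.

Let $\Pi_n$ be the projection onto the modes $e^{2\pi ik\cdot x}$ with $|k|^2=n$. Equation \eqref{eq:ev} reads $F\,\Pi_nu=K_n\Pi_n(\one_Du)$. Set $p_n=\|\Pi_n(\one_Du_A)\|^2$ and $p_n'=\|\Pi_n(\one_Du_E)\|^2$. Both sequences sum to one, and
\[
 \sum p_nK_n=\sum p_n'K_n=F,\qquad
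 S:=\sum p_nK_n^2=F^2\!\int_Yu_A^2,\qquad S':=\sum p_n'K_n^2=F^2\!\int_Yu_E^2.
\]
We need $S>S'$. By \eqref{eq:mean}, $p_0\ge0.69v$. By symmetry, $p_0'=0$, $p_1=(\int_Du_A\phi_A)^2$ and $p_1'=(\int_Du_E\phi_E)^2\le\beta$.

\textit{Step 2: radii $R\le0.2$.}
Since $\phi_A\ge2-2\pi^2|x|^2$, the mean of $\phi_A$ over $D$ is at least $1.6$, and $|\phi_A-1.6|\le0.4$ on $D$. Split $u_A|_D$ into its mean and a remainder, whose squared norm is $1-p_0/v\le0.31$. This gives
\[
 p_1\ge v\bigl(1.6\sqrt{0.69}-0.4\sqrt{0.31}\bigr)^2>1.2v,\qquad
 S\ge p_1+y^2p_0\ge v(1.2+0.69y^2).
\]
The first positive Neumann eigenvalue of $D$ is $(j_{1,1}'/R)^2$, with $j_{1,1}'>1.841$. Since $\int_Du_E=0$,
\[
 \sum_{n\ge1}\frac{p_n'}n=\lambda_0\sup_{\psi\in H^1_\#,\ \nabla\psi\ne0}\frac{(\int_Du_E\psi)^2}{\int_Y|\nabla\psi|^2}
 \le\frac{\lambda_0R^2}{(j_{1,1}')^2}\le3.71v.
\]
Also $\beta\le8\pi^2\int_Dx_1^2\le0.79v$ and $K^2\le y/8$. Therefore
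\[
 S'\le\beta+2K^2\sum_{n\ge2}p_n'/n\le v(0.79+0.93y).
\]
The quadratic $0.41-0.93y+0.69y^2$ has negative discriminant, so $S>S'$.

\textit{Step 3: two inequalities for larger radii.}
We have $S'\le p_1'+K(F-p_1')\le\beta+K(F-\beta)$. Moreover,
\[
 F-S=\sum p_nK_n(1-K_n)\le-y(1+y)p_0+K\bigl[1-F-(1+y)p_0\bigr].
\]
Combining these bounds with $y+K=2K(1+y)$ and $p_0\ge0.69v$ yields
\begin{equation}\label{eq:SS}
 S-S'\ge F-\beta-K\bigl[1-\beta-1.38v(1+y)^2\bigr].
\end{equation}
We also claim that
\begin{equation}\label{eq:F}
 F-\beta\ge\max\{0,\ \m-yv\}.
\end{equation}
The trial function $\phi_E$ gives $y\ge(\tau-1)\beta$, which is the first bound. For the second, put $T=\tau-1$ and $a=\int_D\phi_A^2=\beta+\m$. Use $\phi_A$ minus its weighted mean as a trial function for $\lambda_A$. By Cauchy--Schwarz,
\[
 y\ge Ta-\frac{T^2(\int_D\phi_A)^2}{1+Tv}\ge\frac{Ta}{1+Tv},
\]
that is, $F+yv\ge a$.

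We shall regard $\m$ and $\beta$ as functions of $v$. Formula \eqref{eq:disk-moments} gives
\[
 \frac{d\m}{dv}=2J_0(4\pi R)+2J_0(2\sqrt2\pi R),\qquad \frac{d\beta}{dv}=1-J_0(4\pi R),
\]
and the following values, each with error less than $0.001$:
\[
\begin{array}{c|ccc}
 R&v&\beta&\m\\ \hline
 0.2&0.126&0.076&0.263\\
 0.3&0.283&0.279&0.199
\end{array}
\]

\textit{Step 4: radii $0.2\le R\le0.3$.}
Put $C=1-\beta-0.38v$. It decreases with $R$, so the table gives $0<C<0.88$ and $v\ge0.14C$. Insert $F-\beta\ge\m-Kv(1+2y)$ into \eqref{eq:SS}. We obtain
\[
 S-S'\ge\m-KC\bigl[1-0.14(0.76y+1.38y^2)\bigr]\ge\m-C/4.
\]
The last inequality is equivalent to $1-2y+0.4256y^2+0.7728y^3\ge0$. On $[0,1]$ this convex cubic lies above its tangent at $y=3/4$, which exceeds $0.1-0.06y$. On $[1,\infty)$ it is increasing.

The derivative of $4\m-C$ in $v$ is $7J_0(4\pi R)+8J_0(2\sqrt2\pi R)+1.38$. It decreases because $4\pi R<j_{1,1}$. Hence $4\m-C$ is concave in $v$. It is positive at both endpoints by the table, so $S>S'$.

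\textit{Step 5: radii $0.3\le R<j/(2\pi)$.}
Since $0<2K<1$, \eqref{eq:F} implies $F-\beta\ge2K(\m-yv)$. Then \eqref{eq:SS} gives
\[
 S-S'\ge K(\Psi-1),\qquad \Psi=2\m+\beta+1.38v.
\]
At $R=0.3$ we have $\Psi>1.06$, and $d\Psi/dv=3J_0(4\pi R)+4J_0(2\sqrt2\pi R)+2.38$. Recall that $J_0\ge-0.403$ everywhere and $J_0\ge-0.261$ on $[0,3]$. Thus $\Psi$ increases while $v\le9/(8\pi)$. Afterwards $d\Psi/dv\ge-0.441$, on an interval of length $j^2/(4\pi)-9/(8\pi)<0.103$. Therefore $\Psi>1.01$, and again $S>S'$.
\end{proof}

\begin{theorem}\label{thm:disk}
Let $D$ be the disk of radius $R\in(0,1/2)$.
\begin{itemize}
\item[(a)] If $R<R_c$, there is exactly one contrast $\tau_*(R)\in(1,\infty)$ with $\lambda_A=\lambda_E$. The crossing is transverse and is a principal threefold Dirac point. The function $\tau_*$ is continuous and tends to $1$ as $R\uparrow R_c$.
\item[(b)] If $R\ge R_c$, then $\lambda_A\ne\lambda_E$ for every $\tau>1$.
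\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transverse}, the continuous function $\tau\mapsto\lambda_A-\lambda_E$ has at most one zero in $(1,\infty)$. It is negative before that zero and positive after it. For $R<R_c$, Theorem~\ref{thm:convex}(b) provides the zero. The strict sign change makes it continuous in $R$.

For $R\ge j/(2\pi)$ there is no zero by Lemma~\ref{lem:disk-mode}. For $R_c<R<j/(2\pi)$ we have $\m<0$. Lemma~\ref{lem:weak} then gives $\lambda_A>\lambda_E$ near $\tau=1$, hence for all $\tau>1$. By continuity, $\lambda_A\ge\lambda_E$ at $R=R_c$, and transversality excludes equality. Finally, for each fixed $\tau>1$, this strict inequality persists for $R$ slightly below $R_c$. For those radii $\tau_*(R)<\tau$.
\end{proof}

\section{Dilute inclusions of arbitrary shape}\label{sec:dilute}

We now allow $B$ to be any bounded measurable invariant set of positive measure. We describe the obstruction to a crossing, prove that it is the only one, and show that it occurs.

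\subsection{The resonance condition}

Write $\mathcal Nf(x)=-\frac1{2\pi}\int_B\log|x-z|f(z)\,dz$ for $x\in\R^2$, and let $N$ be the induced compact self-adjoint operator on $L^2(B)$. If $\int_Bf=0$, then $\langle Nf,f\rangle=\int_{\R^2}|\nabla\mathcal Nf|^2$. By duality, the norm of $N$ on a class of odd functions equals the supremum of $\int_BV^2/\int_{\R^2}|\nabla V|^2$ over finite-energy $V$ of the same symmetry.

On functions odd across a mirror line, $N$ is the Dirichlet Green operator of a half-plane. Its kernel is positive. Its largest eigenvalue is therefore simple, and the eigenfunction is even across the perpendicular mirror line. For the line $x_1=0$, this eigenvalue is $\nu_0=1/\Lambda_E(B)$. Let $U_1$ be the eigenfunction, normalized in $L^2(B)$ and positive for $x_1>0$.

Let $\mathcal H_0\subset L^2(B)$ consist of the invariant functions of mean zero, and let $N_0$ be the compression of $N$ to $\mathcal H_0$. We call $B$ \emph{resonant} if $\nu_0$ is an eigenvalue of $N_0$. Equivalently, $-\Delta U=\Lambda_E(B)\one_BU$ has a nonzero bounded invariant solution, necessarily of the form $\mathcal Nf+\text{constant}$ with $f\in\mathcal H_0$. Let $n_B$ be the number of eigenvalues of $N_0$ above $\nu_0$, counted with multiplicity.

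For a Lipschitz domain, the Poincar\'e inequality gives $\|N_0\|\le1/\muA(B)$. Thus \eqref{eq:gap} implies that $B$ is nonresonant with $n_B=0$. By Proposition~\ref{prop:shape}, this includes every convex shape.

\begin{lemma}\label{lem:plane}
\emph{(a)} On functions odd across two perpendicular mirror lines, $\|N\|<\nu_0$.

\emph{(b)} If $f\in\mathcal H_0$ and $Nf=\nu_0f$, then $f=0$.
\end{lemma}

\begin{proof}
For (a) we follow the proof of \cite[Theorem~6.6]{AFL}. The principal eigenfunction for any mirror line is odd under $x\mapsto-x$. It splits into two parts, each odd in one coordinate and even in the other, so its eigenvalue is at most $\nu_0$. The functions in (a) are orthogonal to it, and simplicity gives the strict bound.

For (b), suppose that $f\ne0$. Then $U=\mathcal Nf$ solves $-\Delta U=\Lambda_E(B)\one_BU$ and tends to zero at infinity. By symmetry and unique continuation, its leading term there is $cr^{-4m}\cos4m\theta$, with $c\ne0$ and $m\ge1$. Hence the closed sector $0\le x_2\le x_1$ contains an unbounded component of $\{U>0\}$ and an unbounded component of $\{U<0\}$.

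Suppose that one of these components misses a side of the sector. Restrict $U$ to it, and reflect oddly across that side and evenly across the other. The resulting function $V\ne0$ is odd across two perpendicular mirror lines. It satisfies $\int|\nabla V|^2=\Lambda_E(B)\int_BV^2$, contrary to (a). So each component contains an arc joining the two sides. These arcs are disjoint, and one of them separates the other from infinity. This contradicts the unboundedness of both components.
\end{proof}

\subsection{Existence and nonexistence of the crossing}

Put $\ell=\log(1/\eta)$ and $\tau_0=\Lambda_E(B)\ell/(2\pi\eta^2)$. Fix $M>1$ and let $I_\eta=[\tau_0/M,M\tau_0]$. Constants may depend on $B$ and $M$.

\begin{theorem}\label{thm:dilute}
The following statements hold for all sufficiently small $\eta$.
\begin{itemize}
\item[(a)] If $B$ is nonresonant, there is exactly one $\tau_*\in I_\eta$ at which $\lambda_E$ has multiplicity greater than two. Its value $\lambda_*$ is a threefold Dirac point in bands $n_B+2$, $n_B+3$ and $n_B+4$. The crossing is transverse, the singlet has nonzero mean, and the other eigenvalues at $\Gamma$ lie at distance at least $c_B\lambda_*$, with $c_B>0$. Up to factors $1+O(1/\ell)$,
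\[
 \tau_*=\tau_0,\qquad \lambda_*=\frac{2\pi}\ell,\qquad v_D=\frac{\eta\sqrt{\Lambda_E(B)}}2\int_Bx_1U_1\,dx.
\]
\item[(b)] If $B$ is resonant, then $\lambda_E$ has multiplicity exactly two for every $\tau\in I_\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: reduction to the inclusion.}
Let $G_\lambda(x)=\sum_{k\in\mathbb Z^2}e^{2\pi ik\cdot x}/(\lambda_0|k|^2-\lambda)$. The difference between $G_\lambda+1/\lambda$ and the mean-zero Green function of $-\Delta$ has Fourier coefficients $O(|k|^{-4})$. It is therefore analytic in $|\lambda|<\lambda_0$ with values in $C^1$. For $0<\lambda\le2\pi^2$, the operator $T(\lambda)$ on $L^2(B)$ with kernel $G_\lambda(\eta(x-z))$ thus has the form
\begin{equation}\label{eq:T}
 T(\lambda)f=Nf+\sigma(\lambda)\int_Bf+\mathcal E(\lambda)f,\qquad
 \sigma(\lambda)=\frac\ell{2\pi}-\frac1\lambda+h(\lambda).
\end{equation}
Here $h$ is analytic in $|\lambda|<\lambda_0$ and independent of $\eta$, and $\|\mathcal E\|+\|\partial_\lambda\mathcal E\|=O(\eta)$.

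Put $\kappa=\lambda(\tau-1)$ and $\nu=1/(\kappa\eta^2)$. The map $u\mapsto u(\eta\,\cdot)|_B$ identifies the eigenspace of \eqref{eq:ev} at $\lambda$ with $\ker(T(\lambda)-\nu)$ and preserves symmetry. We also have the Birman--Schwinger count
\begin{equation}\label{eq:count}
 \#\{\text{eigenvalues of \eqref{eq:ev} below }\lambda\}=1+\#\{\text{eigenvalues of }T(\lambda)\text{ above }\nu\}.
\end{equation}
To see this, compute the negative index of $\int_Y(|\nabla u|^2-\lambda u^2)+\int_D(2uf+f^2/\kappa)$ by completing the square either in $f$ or in $u$. The term $1$ comes from the constant mode and is absent on odd functions.

Let $\nu_E(\lambda)$ be the largest eigenvalue of $T(\lambda)$ on functions odd in $x_1$. It is simple, $\nu_E=\nu_0+O(\eta)$ and $\nu_E'=O(\eta)$. Its eigenfunction is $U_1+O(\eta)$. The relation $\lambda=\lambda_E$ is equivalent to
\[
 \tau=1+\frac1{\lambda\eta^2\nu_E(\lambda)}.
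\]
This identifies $I_\eta$ with an interval $J_\eta$ of values of $\lambda$, whose endpoints are $M^{\pm1}(2\pi/\ell)[1+o(1)]$. By Lemma~\ref{lem:plane}(a), on the complement of the invariant functions $\nu_E$ is the largest eigenvalue of $T$, is double, and is uniformly isolated. Hence $\lambda_E$ has multiplicity greater than two exactly when $T-\nu_E$ annihilates a nonzero invariant function.

\textit{Step 2: the nonresonant crossing.}
The compression of $T-\nu_E$ to $\mathcal H_0$ is $N_0-\nu_0+O(\eta)$, which is uniformly invertible. There is therefore a unique invariant $f_\lambda$ with $\int_Bf_\lambda=1$ for which $(T-\nu_E)f_\lambda$ is constant. The equation determining $f_\lambda$ does not involve $\sigma$. Thus $f_\lambda=O(1)$, and the constant is $\sigma(\lambda)+r(\lambda)$ with $r=O(1)$ and $r'=O(\eta)$. It increases strictly on $J_\eta$ and has exactly one zero there,
\[
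 \lambda_*=\frac{2\pi}{\ell+O(1)}.
\]
The invariant kernel is spanned by $f_{\lambda_*}$ at this zero and is trivial elsewhere. This proves uniqueness, multiplicity three, and the formulas for $\tau_*$ and $\lambda_*$.

Apply \eqref{eq:count} at $\tau=\tau_*$ and $\lambda=(1\pm c_B)\lambda_*$, with $c_B$ small and fixed. Then $\nu=\nu_0/(1\pm c_B)+O(\eta)$. By interlacing with its compression, the invariant part of $T$ has $n_B$ or $n_B+1$ eigenvalues above $\nu$. The remaining part has two for the upper sign and none for the lower sign. So at least $n_B+1$ eigenvalues lie below $(1-c_B)\lambda_*$, and at most $n_B+4$ lie below $(1+c_B)\lambda_*$. This gives the band indices and the gap.

\textit{Step 3: transversality and speed.}
The singlet is $u(x)=-\lambda_*\int_BG_{\lambda_*}(x-\eta z)f_{\lambda_*}(z)\,dz$. It equals $1+O(1/\ell)$ in $L^2(Y)$ and uniformly on $\partial Y$. On $B$ we have $u(\eta\,\cdot)=-\lambda_*\nu_Ef_{\lambda_*}$, so $\tau_*\int_Du^2=O(1/\ell)$. The normalized singlet $u_A$ therefore satisfies the same estimates.

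For the normalized dipole, Poincar\'e's inequality gives $\int_Yu_E^2\le\lambda_*/\lambda_0$. Hence $\tau_*\int_Du_E^2=1+O(1/\ell)$ and $\eta\sqrt{\tau_*}\,u_E(\eta\,\cdot)=U_1+O(1/\ell)$ in $L^2(B)$. Transversality follows from \eqref{eq:HF}.

Let $\omega=\sqrt{\lambda_*}$. Green's formula on $Y$ for $u_E$ and $\sin\omega x_1$ gives
\[
 2\sin\frac\omega2\int_{\{x_1=1/2\}}\partial_1u_E\,dx_2=-\lambda_*(\tau_*-1)\int_Du_E\sin\omega x_1\,dx.
\]
Since $\partial_1u_E$ has one sign on this circle, \eqref{eq:flux} yields
\[
 \gamma=-\frac{\Lambda_E(B)}{\sqrt{\tau_*}}\Bigl(\int_Bx_1U_1\,dx\Bigr)[1+O(1/\ell)]\ne0.
\]
Dividing $|\gamma|$ by $2\omega$ completes the proof of (a).

\textit{Step 4: the resonant case.}
Choose $0\ne g\in\mathcal H_0$ such that $(N-\nu_0)g$ is a constant $c$. By Lemma~\ref{lem:plane}(b), $c\ne0$. Suppose that, along a sequence $\eta\to0$, there are $\lambda\in J_\eta$ and invariant unit vectors $f_\eta\in\ker(T-\nu_E)$. By \eqref{eq:T},
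\[
 (N-\nu_0)f_\eta+\sigma\int_Bf_\eta=O(\eta),\qquad \sigma=O(\ell).
\]
Pairing with $g$ gives $c\int_Bf_\eta=O(\eta)$. It follows that $(N-\nu_0)f_\eta=O(\eta\ell)\to0$. Since $N$ is compact, a subsequence converges to a unit vector $f\in\mathcal H_0$ with $Nf=\nu_0f$. This contradicts Lemma~\ref{lem:plane}(b).
\end{proof}

\subsection{An inclusion without a crossing}

\begin{proposition}\label{prop:resonant}
There is a bounded, connected, invariant Lipschitz domain that contains the origin and is resonant. Hence \cite[Theorem~6.6]{AFL} fails if \eqref{eq:gap} is omitted.
\end{proposition}

\begin{proof}
For subsets of a fixed disk, both $\|N_0\|$ and $\nu_0$ depend continuously on $\one_B\in L^1$. Indeed, they are norms of compressions of one compact operator by strongly continuous projections.

Let $B_\theta=\{|x|<1\}\cup\{64<|x|^2<64+\theta\}$ for $0\le\theta\le1$. The disk $B_0$ has $\|N_0\|<\nu_0$, and the same is true of $B_{\theta_0}$ for some small $\theta_0>0$.

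For $\theta=1$, both pieces have area $\pi$. Take $f=1$ on the disk and $f=-1$ on the ring. Then $|\nabla\mathcal Nf|=1/(2|x|)$ for $1<|x|<8$, which gives $\|N_0\|\ge\frac14\log8>\frac12$. On the angular mode $m\ge1$, $N$ has radial kernel $\frac1{2m}(\min\{r,r'\}/\max\{r,r'\})^m\le\frac12$. The measure $r\,dr$ has total mass one on this set, so $\nu_0\le\frac12<\|N_0\|$.

Now join the two pieces by the cross $\{|x|\le8,\ \min_i|x_i|<\varepsilon\}$. For small fixed $\varepsilon$, the strict inequalities at $\theta_0$ and $1$ persist. The resulting domains are connected and Lipschitz, and one of them has $\|N_0\|=\nu_0$. Since $N_0$ is compact and nonnegative, this domain is resonant.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For convex rods, the first Dirichlet eigenvalue of the cross-section controls the crossing. The singlet must reach the doublet by the time $\tau\lambda_A$ reaches this eigenvalue. Up to that threshold no fourth mode can join them, and their coupling cannot vanish. All Dirac points constructed here have a singlet with nonzero mean. The wave-packet estimate of \cite[Theorem~4.1]{AFL} therefore applies to them, and the effective permittivity and permeability of \cite[Proposition~4.6]{AFL} both have simple zeros at the Dirac frequency.

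Outside the dilute regime, we have proved uniqueness, transversality and the necessity of $\eta<\eta_c$ only for disks. Whether they hold for every convex shape remains open. Contrasts below one and contrast in the principal part are not treated here.

\end{document}
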